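\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\srees}{\mathcal{R}_s}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Proj}{Proj}

\title[Symbolic Rees algebras of monomial curves]{Symbolic Rees Algebras of Monomial Curves\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goto and Watanabe conjectured that, in positive characteristic, every monomial curve in affine three-space has a Noetherian symbolic Rees algebra. We show that the corresponding statement is false in every embedding dimension $n\geq 4$ and over every field. For each $k\geq 2$ we give explicit monomial curves in four-space whose symbolic Rees algebra is Noetherian if and only if $k$ is a power of the characteristic. In particular, the curve $(s^{1813},s^{2132},s^{2793},s^{12654})$ has a non-Noetherian symbolic Rees algebra over all fields, and the blow-up of the associated weighted projective space at a general point is not a Mori dream space in any characteristic. The conjecture in three variables is left open.
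\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $p\geq 0$, let $k\geq 2$ be an integer, and choose pairwise coprime positive integers $\lambda_1,\lambda_2,\lambda_3$ such that
\begin{equation}\label{eq:lambda}
\lambda_1\equiv 1 \!\!\pmod{4k},\qquad \lambda_2\equiv 1\!\!\pmod 4,\qquad \lambda_3 \text{ is odd},\qquad
c:=\frac{k}{\lambda_1}+\frac{k}{\lambda_2}+\frac{2k}{\lambda_3}<\frac12 .
\end{equation}
One such choice is $(8k+1,12k+1,16k+1)$. Consider the positive integers
\[
a_0=\frac{\lambda_2\lambda_3+\lambda_1\lambda_3+2\lambda_1\lambda_2}{4},\qquad a_1=k\lambda_2\lambda_3,\qquad a_2=\lambda_1\lambda_3,\qquad a_3=\lambda_1\lambda_2
\]
and the ideal $\p\subset R=K[x_0,x_1,x_2,x_3]$ of the monomial curve $(s^{a_0},s^{a_1},s^{a_2},s^{a_3})$. We call $\p$ a monomial prime of \emph{level} $k$. For example, $(\lambda_1,\lambda_2,\lambda_3)=(17,13,19)$ gives the exponents $(253,494,323,221)$ of level $2$, and $(49,37,57)$ gives the exponents $(2132,12654,2793,1813)$ of level $6$.

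This paper determines when the \emph{symbolic Rees algebra} $\srees(\p)=\bigoplus_{m\geq0}\p^{(m)}t^m$ is Noetherian. The motivation comes from Cowsik's question \cite{Cow}, which asks whether this is so for all primes of a regular ring. Roberts \cite{Rob} gave a negative answer in characteristic zero, and Goto, Nishida and Watanabe \cite{GNW} found counterexamples among the monomial curves $(s^a,s^b,s^c)$. Their curves have Noetherian symbolic Rees algebras in every positive characteristic. This led Goto and Watanabe to conjecture that the same is true for all monomial curves in three-space; see \cite[Section 1.2]{ST}.

The question makes sense in every embedding dimension. By work of Cutkosky \cite{Cut}, it amounts to asking whether the blow-up of a weighted projective space at a general point is a Mori dream space. The counterexamples in higher dimension due to Gonz\'alez and Karu \cite{GK} and to He \cite{He} are again in characteristic zero. Several related examples are known in positive characteristic. Sannai and Tanaka \cite{ST} found a prime in twelve variables with non-Noetherian symbolic Rees algebra over any field, and H\`a and Trung \cite{HT} construct one in five variables. Castravet, Laface, Tevelev and Ugaglia \cite{CLTU} obtain blow-ups of toric surfaces of large Picard number that are not Mori dream spaces. Closest to our subject, Kurano \cite{Kur} gives a lattice ideal in three variables whose symbolic Rees algebra is not Noetherian for $p\geq5$, but his ideal is not prime. None of these examples is a monomial curve, and to our knowledge no monomial curve with non-Noetherian symbolic Rees algebra was known in positive characteristic, in any embedding dimension.

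We settle the question in all embedding dimensions $n\geq4$ by proving that
\[
\srees(\p) \text{ is Noetherian if and only if $k$ is a power of $p$.}
\]
Thus a curve of level $6$ is a counterexample over all fields at once. Our method does not decide the conjecture for $n=3$.

The main idea is taken from the study of Fermat ideals by Nagel and Seceleanu \cite{NS}. Their configurations are built on the base locus of a pencil. B\'ezout's theorem splits off special members of the pencil from elements of low degree in a symbolic power, and the generators of least degree that they find are forms in two members of the pencil. They use this description to prove finite generation. We obtain a description of the same kind on a surface containing our curve, and use it mainly to disprove finite generation. The surface is not normal, and its self-intersections force a form in the pencil to be a polynomial in two incompatible ways. That gluing can obstruct semiampleness is familiar from the work of Keel \cite{Keel} and Koll\'ar \cite{Kol}. The passage from a subvariety cut out in low degree to the ambient space is modeled on \cite{He,ST}.

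In section \ref{sect2} we construct the surface and describe its coordinate ring. Section \ref{sect3} contains the main computations: we restrict the symbolic powers of $\p$ to the surface, express them in the critical degree through a pencil, and find out which forms in the pencil can occur. The criterion above is proved in section \ref{sect4} as Theorem \ref{thm:main}. Section \ref{sect5} treats higher embedding dimensions, weighted projective spaces, and point configurations of Fermat type.

\section{A non-normal toric surface containing the curve}\label{sect2}

Throughout, $R$ is graded by $\deg x_i=a_i$ and we write $\lambda=\lambda_1\lambda_2\lambda_3$. Note that $\gcd(a_1,a_2,a_3)=1$. The prime $\p$ contains the binomial
\[
\beta=x_0^{4k}-x_1x_2^kx_3^{2k},\qquad \deg\beta=4ka_0=c\lambda .
\]
Since $\partial\beta/\partial x_1\notin\p$, we have $\beta\notin\p^{(2)}$. We begin with a parametrization of $R/(\beta)$.

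\begin{defn}
Let $\Pi$ be the triangle with vertices $w_1=(-1,0)$, $w_2=(1,0)$, $w_3=(0,2)$, so that
\[
j\Pi=\{(i,l)\ :\ l\geq0,\ 2|i|+l\leq 2j\}.
\]
Let $\Lambda\subset\QQ^3$ be the group generated by
\[
g_1=\frac{k}{\lambda_1}(w_1,1),\qquad g_2=\frac1{\lambda_2}(w_2,1),\qquad g_3=\frac1{\lambda_3}(w_3,1),\qquad g_0=\frac{g_1}{4k}+\frac{g_2}{4}+\frac{g_3}{2}.
\]
The last coordinate of $g_i$ is $a_i/\lambda$. Denote the monomials of the group algebra $K[\Lambda]$ by $\chi^g$, and define $\pi\colon R\to K[\Lambda]$ by $\pi(x_i)=\chi^{g_i}$. For $(i,l,j)\in\ZZ^3$ we write $\chi^{(i,l,j)}=u^iv^lT^j$.
\end{defn}

\begin{lem}\label{lem:lattice}
The following statements hold.
\begin{enumerate}
\item The elements of $\Lambda$ whose last coordinate is an integer are exactly those of $\ZZ^3$.
\item The kernel of $\pi$ is $(\beta)$.
\item If $f\in R$ is a form of degree $j\lambda$, with $j$ an integer, then $\pi(f)=\bar f\,T^j$ for a Laurent polynomial $\bar f(u,v)$ with exponents in $j\Pi$. If $f\in\p^{(m)}$, then $\bar f$ vanishes to order at least $m$ at $(1,1)$.
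\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $(0,1,1)=\frac{\lambda_1}{4k}g_1+\frac{\lambda_2}{4}g_2+\frac{\lambda_3}{2}g_3$. By \eqref{eq:lambda}, this vector differs from $g_0$ by an integer combination of $g_1,g_2,g_3$. The vectors $(0,1,1)$, $\lambda_2g_2$, $\lambda_3g_3$ form a basis of $\ZZ^3$, so
\[
\Lambda=\ZZ^3+\ZZ g_1+\ZZ g_2+\ZZ g_3 .
\]
The $\lambda_i$ are pairwise coprime and $\lambda_1$ is prime to $k$. Therefore, for integers $n_i$,
\begin{equation}\label{eq:div}
n_1g_1+n_2g_2+n_3g_3 \text{ has integer last coordinate only if } \lambda_i\mid n_i \text{ for } i=1,2,3.
\end{equation}
Such a combination lies in $\ZZ^3$.

(2) The vectors $g_1,g_2,g_3$ are linearly independent, so the kernel is a prime of height one. It contains the irreducible polynomial $\beta$.

(3) All $g_i$ lie in the cone over $\Pi\times\{1\}$, so the first claim follows from (1). Also by (1), the ring $K[\Lambda]$ is a Laurent polynomial ring in one variable over $K[u^{\pm1},v^{\pm1}]$. The ideal $\q=(u-1,v-1)$ is the kernel of the map sending $\chi^{(i,l,r)}$ to $s^{\lambda r}$, whence $\pi^{-1}(\q)=\p$. The powers of $\q$ are primary, so $\pi(\p^{(m)})\subseteq\q^m$.
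\end{proof}

The failure of $R/(\beta)$ to be normal is visible on two edges of the triangle.

\begin{lem}\label{lem:edges}
Let $j$ be a positive integer.
\begin{enumerate}
\item Let $f\in R$ be a form of degree $j\lambda$ and let $i\in\{2,3\}$. Every exponent of $\bar f$ on the edge joining $jw_1$ and $jw_i$ equals $bw_1+(j-b)w_i$ for an integer $b$ divisible by $k$.
\item Let $w$ be a lattice point of $j\Pi$. Assume that $w$ is an interior point, or that $w=bw_i+(j-b)w_{i'}$ for two vertices $w_i,w_{i'}$ and an integer $0\leq b\leq j$. Then $\chi^{N(w,j)}\in\pi(R)$ for all large multiples $N$ of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The vector $g_0$ is interior to the cone spanned by $g_1,g_2,g_3$. Hence only monomials $x_1^{n_1}x_i^{n_i}$ contribute to the edge in question. By \eqref{eq:div} we have $\lambda_1\mid n_1$, and the exponent is as claimed with $b=kn_1/\lambda_1$.

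(2) The boundary case follows from $k(w_1,1)=\lambda_1g_1$, $(w_2,1)=\lambda_2g_2$ and $(w_3,1)=\lambda_3g_3$. If $w$ is interior, write $N(w,j)=\sum_{i=0}^3n_ig_i$ with integers $n_i$ and $0\leq n_0<4k$. The coordinates of $(w,j)$ in the basis $g_1,g_2,g_3$ are positive, so $n_1,n_2,n_3\geq0$ for large $N$.
\end{proof}

\section{Symbolic powers in the critical degree}\label{sect3}

We now study forms of degree at most $m\lambda/2$ in $\p^{(m)}$. The role of the Fermat pencil is played by the pencil spanned by
\[
F=u-2+u^{-1}=\frac{(u-1)^2}{u}\qquad\text{and}\qquad G=(v-1)^2 .
\]
Both have exponents in $\Pi$ and vanish to order two at $(1,1)$.

\subsection{Reduction to the pencil}

\begin{lem}\label{lem:pencil}
Let $\phi$ be a Laurent polynomial with exponents in $j\Pi$ that vanishes to order at least $2j$ at $(1,1)$. Then $\phi$ is a form of degree $j$ in $F$ and $G$. If the order of vanishing exceeds $2j$, then $\phi=0$.
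\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Write $\phi=\sum_{i}u^i\phi_i(v)$, where $\phi_i$ is a polynomial of degree at most $2j-2|i|$. The Laurent polynomial $\phi(u,1)$ has exponents in $[-j,j]$ and vanishes to order at least $2j$ at $u=1$. It therefore equals $\gamma F^j$ for some $\gamma\in K$, and
\[
\phi-\gamma F^j=(v-1)\psi,\qquad \psi=\sum_iu^i\psi_i(v),\qquad \deg\psi_i\leq 2j-1-2|i| .
\]
Now $\psi(u,1)$ has exponents in $[-j+1,j-1]$ and vanishes to order at least $2j-1$ at $u=1$, so it is zero. Thus $\phi=\gamma F^j+G\omega$, where $\omega$ has exponents in $(j-1)\Pi$ and vanishes to order at least $2j-2$ at $(1,1)$. The first claim follows by induction.

The leading forms of $F$ and $G$ at $(1,1)$ are $(u-1)^2$ and $(v-1)^2$, which are algebraically independent. Hence a nonzero form of degree $j$ in $F,G$ vanishes to order exactly $2j$.
\end{proof}

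\begin{cor}\label{cor:split}
If $f\in\p^{(m)}$ is a form of degree $d<m\lambda/2$, then $f\in\beta\,\p^{(m-1)}$.
\end{cor}

\begin{proof}
The form $f^\lambda$ has degree $d\lambda$ and lies in $\p^{(m\lambda)}$, where $m\lambda>2d$. Lemmas \ref{lem:lattice} and \ref{lem:pencil} give $\pi(f^\lambda)=0$, so $f=\beta f'$ for some $f'\in R$. The order function of the regular local ring $R_\p$ is a valuation and takes the value one on $\beta$. Thus $f'\in\p^{(m-1)}$.
\end{proof}

\subsection{The forms in the pencil that occur}

The two conditions of Lemma \ref{lem:edges}(1) lead to a problem about common composites. Such problems are delicate over finite fields; see Beals, Wetherell and Zieve \cite{BWZ}. The idea of comparing multiplicities of roots in the next proof comes from that circle of results.

\begin{lem}\label{lem:composite}
Assume that $k$ is not a power of $p$. If $h\in K[\tau^k]$ satisfies $h(u-2+u^{-1})\in K[u^{2k},u^{-2k}]$, then $h$ is constant.
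\end{lem}

\begin{proof}
We may assume that $K$ is algebraically closed. Replacing $k$ by its largest divisor that is not divisible by $p$, we may also assume that $k\geq2$ is nonzero in $K$. Suppose that $h$ is not constant.

First let $p\neq2$. Under the map $F\colon K^*\to K$ every point has two unramified preimages, except for $0$ and $-4$. These have the single preimages $1$ and $-1$ respectively, each with ramification index two. After subtracting a constant from $h$, we may assume that $-4$ is a root of $h$, say of multiplicity $e$. Let $Z$ and $\widetilde Z$ be the sets of nonzero roots of multiplicity exactly $e$ of $h$ and of $h(F)$ respectively. The $k$-th roots of unity act freely on $Z$, and the $2k$-th roots of unity act freely on $\widetilde Z$. Hence
\[
|Z|\equiv0\pmod k\qquad\text{and}\qquad|\widetilde Z|\equiv0\pmod{2k}.
\]
The root $-1$ of $h(F)$ has multiplicity $2e$. Therefore $\widetilde Z$ consists of the two preimages of each point of $Z\setminus\{-4\}$ and possibly the point $1$. It follows that $|\widetilde Z|$ equals $2|Z|-2$ or $2|Z|-1$. Neither number is divisible by $2k$, because $2k\geq4$.

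Now let $p=2$, so that $k\geq3$ is odd and $F=u+u^{-1}$. We use only the conditions
\begin{equation}\label{eq:char2}
h\in K[\tau^k]\qquad\text{and}\qquad h(F)\in K[u^k,u^{-k}].
\end{equation}
If $h$ is a square, then its square root also satisfies \eqref{eq:char2}, since $k$ is odd. We may thus assume that $h$ has a term of odd degree. All exponents of $F^n$ have the parity of $n$, so the sum of the odd degree terms of $h$ satisfies \eqref{eq:char2} as well. Hence we may assume that $h$ is monic of odd degree $n$. Its other terms have degree at most $n-k\leq n-3$, and so
\[
h(F)=u^n+n\,u^{n-2}+\text{terms of lower degree}.
\]
Since $n\neq0$ in $K$, both $n$ and $n-2$ are divisible by $k$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:dichotomy}
Let $\p$ be a monomial prime of level $k$.
\begin{enumerate}
\item Assume that $k$ is not a power of $p$, and let $j$ be a positive multiple of $2k$. For every form $f\in\p^{(2j)}$ of degree $j\lambda$, the Laurent polynomial $\bar f$ is a scalar multiple of $G^j$.
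\item Assume that $k$ is a power of $p$. For every large power $q$ of $p$ there are forms $f_1,f_2\in R$ of degree $2q\lambda$ with $\bar f_1=G^{2q}$ and $\bar f_2=(F^2+4FG)^q$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemmas \ref{lem:lattice} and \ref{lem:pencil} we have $\bar f=\sum_{b=0}^j\gamma_bF^bG^{j-b}$ with $\gamma_b\in K$. Set $h(\tau)=\sum_b\gamma_b\tau^b$. The terms of $\bar f$ on the edge joining $jw_1$ and $jw_3$ are
\[
\sum_b\gamma_b\,u^{-b}v^{2(j-b)},
\]
and their exponents are the points $bw_1+(j-b)w_3$. Lemma \ref{lem:edges}(1) gives $h\in K[\tau^k]$. The terms on the edge joining $jw_1$ and $jw_2$ add up to $\bar f(u,0)=h(F)$. By the same lemma, their exponents have the form $j-2b$ with $k\mid b$, so they are divisible by $2k$. Lemma \ref{lem:composite} now shows that $h$ is constant.

(2) The Laurent polynomials $G^2$ and $F^2+4FG$ have exponents in $2\Pi$. At $v=0$ they become $1$ and $u^2-2+u^{-2}$, so their exponents on the horizontal edge are among $2w_1$, $w_1+w_2$, $2w_2$. Every lattice point on the other two edges is also a sum of two of the $w_i$. Thus Lemma \ref{lem:edges}(2) applies to all their exponents. A large power $q$ of $p$ is a multiple of $k$, and $q$-th powers are computed term by term. The claim follows.
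\end{proof}

\section{The symbolic Rees algebras are Noetherian in at most one characteristic}\label{sect4}

Symbolic powers of $\p$ commute with extensions of $K$. Indeed, $\p$ remains prime and $R/\p^{(m)}$ remains Cohen--Macaulay after such an extension. Finite generation is not affected either, so in this section we assume that $K$ is algebraically closed.

The ideal $\p$ defines a point $o$ in the open torus of $\PP=\Proj R$. As the $a_i$ have no common factor, a form lies in $\p^{(m)}$ exactly when it vanishes to order at least $m$ at $o$. Let $X\to\PP$ be the blow-up of $o$, let $E$ be the exceptional divisor, and let $H$ be the pull-back of the $\QQ$-Cartier class $\OO_\PP(\lambda)$. For sufficiently divisible $j$ and all $m\geq0$ we have
\[
H^0(X,jH-mE)=[\p^{(m)}]_{j\lambda}.
\]
Let $S\subset X$ be the strict transform of the surface $S_0=V(\beta)\subset\PP$. Its class is $cH-E$. The critical degree of the previous section corresponds to the divisor
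\[
L=H-2E .
\]

\begin{lem}\label{lem:nef}
The following statements hold.
\begin{enumerate}
\item On the normalization of $S$, the sections $F$ and $G$ span a base point free pencil whose class is the pull-back of $L$.
\item The divisor $L$ is nef, and $H-\mu E$ is ample for every rational number $0<\mu<2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The normalization of $R/(\beta)$ is spanned by the monomials $\chi^g$ with $g\in\Lambda$ in the cone over $\Pi\times\{1\}$. By Lemma \ref{lem:lattice}(1), the normalization of $S_0$ is therefore the polarized toric surface $(Y,\OO_Y(1))$ of the triangle $\Pi$. The map $Y\to S_0$ is an isomorphism on the open torus and sends $(1,1)$ to $o$, and $\OO_\PP(\lambda)$ pulls back to $\OO_Y(1)$. So the normalization of $S$ is the blow-up of $Y$ at $(1,1)$.

View $F$ and $G$ as sections of $\OO_Y(1)$. On the boundary curve of the horizontal edge, $G$ vanishes only at the fixed points of $w_1$ and $w_2$, where $F$ does not vanish. On each of the other two boundary curves, $F$ and $G$ restrict to the two vertex monomials, which have no common zero. In the torus their only common zero is $(1,1)$. There they vanish to order two and have coprime leading forms. This proves (1).

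(2) By (1), $L$ has nonnegative degree on the curves contained in $S$. For all other curves this follows from $L\equiv2S+(1-2c)H$ and $c<1/2$. Finally, $H-\varepsilon E$ is ample for small $\varepsilon>0$, and $H-\mu E$ is a positive combination of such a class and $L$.
\end{proof}

Finite generation depends only on this one divisor. Statements of this kind go back to \cite{Cut,HK}, and we include a proof.

\begin{prop}\label{prop:semiample}
The algebra $\srees(\p)$ is Noetherian if and only if $L$ is semiample.
\end{prop}

\begin{proof}
Give $ft^m$ the bidegree $(\deg f,m)$. A nonzero bihomogeneous element $ft^m$ of $\srees(\p)$ defines an effective $\QQ$-Cartier divisor on $X$, namely the pull-back of the divisor of $f$ minus $mE$. Products correspond to sums of divisors.

Suppose that $\srees(\p)$ is Noetherian, and choose finitely many bihomogeneous generators of it as a $K$-algebra. Fix $z\in X$. Let $C_z$ be the rational polyhedral cone spanned by the bidegrees of those generators whose divisors avoid $z$. For rational $0<\mu<2$, some multiple of the ample class $H-\mu E$ has a section that does not vanish at $z$. Then one of the monomials in the generators occurring in this section does not vanish at $z$, so $(\lambda,\mu)\in C_z$. Since $C_z$ is closed, it contains $(\lambda,2)$. Hence some monomial in the generators is a section of a multiple of $L$ that does not vanish at $z$. As $X$ is quasi-compact, $L$ is semiample.

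Conversely, suppose that $L$ is semiample. Choose $N>0$ such that $NH$ and $NL$ are Cartier and base point free. By Zariski's lemma \cite[Lemma 2.8]{HK}, the multisection ring of finitely many base point free line bundles on a projective variety is finitely generated. This applies to the first of the algebras
\[
B'=\bigoplus_{i,j\geq0}H^0(X,iNH+jNL)\ \subseteq\ B=\bigoplus_{2d\geq m\lambda}[\p^{(m)}]_d\,t^m .
\]
Every bihomogeneous element of $B$ has a power in $B'$, and $B$ lies in the finitely generated field $K(x_0,\dots,x_3,t)$. By finiteness of integral closure, $B$ is a finite $B'$-module. Corollary \ref{cor:split} and induction on $m$ give $\srees(\p)=B[\beta t]$, which is therefore Noetherian.
\end{proof}

For the Noetherian case we need a theorem of Keel \cite[Theorem 0.2]{Keel}. Let $M$ be a nef line bundle on a projective scheme over a field of positive characteristic. Let $\mathbb E(M)$ be the closure, with reduced structure, of the union of the subvarieties $Z$ with $M^{\dim Z}\cdot Z=0$. Then $M$ is semiample if and only if its restriction to $\mathbb E(M)$ is semiample.

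\begin{thm}\label{thm:main}
Let $\p$ be a monomial prime of level $k\geq2$ over an arbitrary field $K$. Then $\srees(\p)$ is Noetherian if and only if $K$ has characteristic $p>0$ and $k$ is a power of $p$.
\end{thm}

\begin{proof}
As explained above, we may assume that $K$ is algebraically closed. By Proposition \ref{prop:semiample}, we have to decide when $L$ is semiample.

Suppose that $k$ is not a power of $p$, and let $j$ be sufficiently divisible. By Proposition \ref{prop:dichotomy}(1), every section of $jL$ restricts on $S$ to a scalar multiple of $G^j$. All these sections vanish at the points $(u,1)$ of $S$ with $u\neq0,1$. So $L$ is not semiample.

Suppose that $k$ is a power of $p$, and take $f_1,f_2$ as in Proposition \ref{prop:dichotomy}(2). Their restrictions to $S_0$ vanish to order $4q$ at the smooth point $o$. Hence suitable equal powers of them are sections of a Cartier multiple of $L|_S$. The binary forms $G^2$ and $F^2+4FG$ are coprime, so by Lemma \ref{lem:nef}(1) these two sections have no common zero. Thus $L|_S$ is semiample. For small rational $\varepsilon>0$ the class
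\[
L-\varepsilon S\equiv(1-\varepsilon c)H-(2-\varepsilon)E
\]
is ample by Lemma \ref{lem:nef}(2), because $c<1/2$. It follows that $L$ is big on every subvariety not contained in $S$, so $\mathbb E(L)\subseteq S$. By Keel's theorem, $L$ is semiample.
\end{proof}

\begin{cor}\label{cor:examples}
The symbolic Rees algebra of the curve $(s^{1813},s^{2132},s^{2793},s^{12654})$ is not Noetherian over any field. That of the curve $(s^{221},s^{253},s^{323},s^{494})$ is Noetherian exactly in characteristic $2$.
\end{cor}

\begin{proof}
Up to the order of the variables, these are the curves of levels $6$ and $2$ from the introduction.
\end{proof}

\begin{rem}
For a monomial curve in three variables, the analogue of $X$ is a normal surface. In positive characteristic, a negative curve on it other than the exceptional one forces finite generation \cite{Cut}. The divisor $S$ is the analogue of such a curve, and Theorem \ref{thm:main} shows that the implication fails one dimension higher. Our obstruction comes from the non-normality of the surface $S$, since $L$ is semiample on its normalization. For this reason the argument does not apply to the conjecture of Goto and Watanabe itself.
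\end{rem}

\section{Higher embedding dimension, blow-ups and point configurations}\label{sect5}

The theorem extends to every larger embedding dimension by the usual gluing of numerical semigroups.

\begin{prop}\label{prop:higher}
For all $n\geq4$ and $k\geq2$ there is a monomial curve of embedding dimension $n$, with exponents independent of the field, whose symbolic Rees algebra is Noetherian if and only if $k$ is a power of the characteristic. For $k=6$ it is not Noetherian over any field.
\end{prop}

\begin{proof}
We write $\m$ for the ideal generated by the variables. Each $a_i$ is at most $\deg\beta<\lambda/2$. By Corollary \ref{cor:split}, a form of degree $a_i$ in $\p$ is a multiple of $\beta$. Hence $\p\subseteq\m^2$, and the case $n=4$ is Theorem \ref{thm:main}.

For the induction step, let $\q\subseteq\m^2$ be the ideal of a monomial curve $(s^{b_1},\dots,s^{b_n})$ in a polynomial ring $A$, where $\gcd(b_1,\dots,b_n)=1$. Choose a monomial $\mu\in\m^2$ of odd weighted degree $b$. Put $A'=A[y]$ and $z=y^2-\mu$. Since $s^b$ is not a square in $K(s)$, the ideal $\q'=(\q,z)A'$ is prime. It defines the curve $(s^{2b_1},\dots,s^{2b_n},s^b)$, which has embedding dimension $n+1$.

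In the polynomial ring $A[z]$, the prime $\q_1=(\q,z)$ satisfies $\q_1^{(m)}=\sum_{i=0}^m z^i\q^{(m-i)}A[z]$. Thus $\srees(\q_1)$ is generated over $\srees(\q)$ by $z$ and $zt$, and it maps onto $\srees(\q)$ by setting $z=0$. So one of these two algebras is Noetherian if and only if the other is. Finally, $A'$ is finite and free over $A[z]$ and $\q_1A'=\q'$ is prime. This gives $\srees(\q')=\srees(\q_1)\otimes_{A[z]}A'$, and the claim follows by faithful flatness.
\end{proof}

On a Mori dream space every nef divisor is semiample \cite{HK}. Lemma \ref{lem:nef}, Proposition \ref{prop:semiample} and Corollary \ref{cor:examples} therefore have the following consequence.

\begin{cor}
Over an algebraically closed field of any characteristic, the blow-up of the weighted projective space $\PP(1813,2132,2793,12654)$ at a point of its open torus is not a Mori dream space.
\end{cor}

We end by returning to point configurations. The Fermat configurations, whose symbolic Rees algebras are Noetherian by \cite{NS}, are built from the points of $\PP^2$ whose coordinates are roots of unity of one common order. In $\PP^3$, unequal orders lead to different behavior, even over $\overline{\mathbb F}_p$.

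\begin{cor}
Let $K$ be algebraically closed and assume that $a_0a_1a_2a_3\neq0$ in $K$. Then the ideal $J$ of the reduced set of points
\[
\{[\zeta_0:\zeta_1:\zeta_2:\zeta_3]\in\PP^3\ :\ \zeta_i^{a_i}=1\text{ for all }i\}
\]
has a non-Noetherian symbolic Rees algebra. Such exponents exist in every characteristic.
\end{cor}

\begin{proof}
The map $R\to R'=K[y_0,\dots,y_3]$, $x_i\mapsto y_i^{a_i}$, is finite and free, and it is \'etale where all $x_i$ are nonzero. The rings $R'/\p^{(m)}R'$ are Cohen--Macaulay of dimension one. It follows that $\p R'=J$ and $\p^{(m)}R'=J^{(m)}$, so $\srees(J)=\srees(\p)\otimes_RR'$. Since $k$ divides $a_1$, it is not a power of $p$. By Theorem \ref{thm:main} and faithful flatness, $\srees(J)$ is not Noetherian.

For $p>0$, take $k$ prime to $p$ and $\lambda_i=8kpi+1$ for $i=1,2,3$. These numbers are pairwise coprime and satisfy \eqref{eq:lambda}, and $(a_0,a_1,a_2,a_3)\equiv(1,k,1,1)\pmod p$.
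\end{proof}

\end{document}
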